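# On the undecidability of stochastic matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the bipartite matching model of Bušić, Gupta and Mairesse, in which i.i.d. customer–server pairs are matched along a finite compatibility graph. We prove that no algorithm decides whether such a model is stable under a given strict priority policy, although these policies are non-expansive and sub-additive. The proof places a two-counter machine in the sign correlations of a product-form network. We deduce that stability is also undecidable for general matching models fed by i.i.d. couples of items, and that the cost of perfect simulation of stable models has no computable bound.

## 1 Introduction

We study the stochastic matching model of [4]. At each time step a customer and a server enter a system, and their two classes are drawn from a joint law $\mu$. A bipartite graph tells which classes are compatible. Compatible items leave in pairs, the others wait, and a policy chooses between the possible matches. This is often called the Extended Bipartite Matching model. It contains the model of [6, 2], where $\mu$ is a product measure. Through the bipartite double cover, it also contains the General Matching model of [13], where items arrive one at a time on an arbitrary graph.

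The first question about these models is whether the buffer is stable. A finite list of Hall-type inequalities on $\mu$, called NCOND, is necessary under every policy. It is sufficient for Match the Longest [4, 13], and for First Come, First Matched in the two special cases above [2, 1, 17]. Criteria for the existence of a stable policy have recently been found for hypergraphs as well [14, 20]. For priority policies, NCOND is not sufficient [4, 19], and no general criterion has replaced it. Bušić, Gupta and Mairesse asked how the stability region of these policies can be computed [5].

Priority policies have a good deal of structure. Moyal, Bušić and Mairesse [18, 16], building on [19], show that they are non-expansive and therefore sub-additive. In [18] they use this property, together with erasing words, to obtain coupling from the past and bi-infinite matchings. Their main theorem assumes that the time needed to empty the buffer is integrable, a hypothesis they call (H1).

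In this work we show that **stability under a priority policy is undecidable** (Theorem 1). No algorithm can test membership in the stability region, which answers the question of [5] negatively for priorities. Our instances lie in a class where sub-additivity gives a finite certificate of stability, so within that class the problem is exactly as hard as the halting problem.

The closest earlier results are those of Gamarnik on constrained random walks [8, 9], and of Gamarnik and Katz on multiclass priority networks with deterministic arrivals and services [10]. See also [3] for Hawkes processes. The reductions in [8–10] make the trajectory of the system follow the run of a machine. That approach meets two obstacles here. Every finite sequence of possible arrivals keeps occurring, and a non-expansive system never amplifies a difference of one item.

We therefore let the machine run in a correlation. Four queues of capacity one hold items with random signs. Any arrival that could corrupt a counter has to disturb one of two marked items, and its contribution to the product of their signs then averages to zero. Only correct computations survive. If the machine does not halt, a product form shows that the drift of the buffer is exactly zero. If it halts, monotonicity makes the drift negative. Several classical ideas are used on the way: induced chains [7], quasi-reversibility [12], and products of signs as test functions, as in cancellative particle systems [11].

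The construction needs dependence between the two items of a pair, and its graph depends on the machine. It does not settle the cases of a product law, of i.i.d. single arrivals, or of one fixed graph.

Section 2 defines the model, and Section 3 derives the certificate of stability. Section 4 contains the main theorem and its proof. Section 5 draws consequences for general matching and perfect simulation. A combinatorial construction of rates is deferred to Appendix A.

## 2 The model

### 2.1 General notation

We write $\mathbb N=\{0,1,\dots\}$, $\|\cdot\|$ for the $\ell_1$ norm, $\mathbf e_u$ for a unit vector, and $\pi(f)$ for the integral of $f$ against $\pi$.

Foster's criterion [7] is used in the following form. Consider a countable Markov chain with finitely many transitions out of each state, and with a state $o$ accessible from all states. If some function bounded below has drift at most a negative constant outside a finite set, then the hitting and return times of $o$ are integrable.

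### 2.2 Formal definition of the model

A *priority model* consists of:

- a finite connected bipartite graph $(\mathcal C,\mathcal S,\mathcal E)$ on customer classes $\mathcal C$ and server classes $\mathcal S$;
- a rational probability $\mu$ on $\mathcal C\times\mathcal S$ whose marginals have full support;
- for each class, a strict ranking of its neighbours.

Pairs $(c,s)$ arrive independently with law $\mu$. Each of the two items is matched with a stored item of its best-ranked non-empty compatible class, if there is one. If neither finds a match in the buffer and $(c,s)\in\mathcal E$, they are matched with each other. Unmatched items are stored. This is the buffer-first priority policy of [4].

### 2.3 Markov representation

The numbers of stored items form a Markov chain $(Z_n)$ on

$$\mathbb X=\Big\{z\in\mathbb N^{\mathcal C\cup\mathcal S}:\ \sum_{c\in\mathcal C}z(c)=\sum_{s\in\mathcal S}z(s),\quad z(c)z(s)=0\text{ for all }(c,s)\in\mathcal E\Big\}.$$

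As in [4], the model is *stable* if this chain has a unique stationary law, and the Cesàro averages of its distributions converge to that law from every initial distribution. We write $\mathbf 0$ for the empty buffer and $\tau=\inf\{n\ge1:Z_n=\mathbf 0\}$.

## 3 Sub-additivity

### 3.1 Non-expansiveness

The following property, from which sub-additivity follows, is known [16, Section 3.1]. We include a short proof.

**Lemma 1.** *If two copies of a priority model receive the same arrivals, their $\ell_1$ distance never increases.*

*Proof.* Consider a map on $\mathbb N^d$ that decreases the first positive coordinate in a fixed list, or increases a fixed coordinate if there is none. It sends vectors at distance one to vectors at distance one, so it is non-expansive.

An arrival $(c,s)$ is a composition of three non-expansive maps. First $s$ acts, and is put in a temporary class if it is unmatched. Then $c$ acts, with the temporary class at the end of its list if $(c,s)\in\mathcal E$. Finally the temporary class is merged with $s$. ∎

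### 3.2 A certificate of stability

A pair $(U,\bar U)\in\mathcal C\times\mathcal S$ is *universal* if it has positive probability, $U$ is compatible with all servers, and $\bar U$ is compatible with all customers. Its arrival removes two items from a non-empty buffer and leaves an empty buffer empty. Its repetitions play the role of the erasing words of [18].

**Proposition 1.** *For a priority model with a universal pair of probability $q$, the following are equivalent:*

1. *the model is stable;*
2. $\mathbb E_{\mathbf 0}\tau<\infty$;
3. *for some $n\geq 1$,* $\ \mathbb E_{\mathbf 0}\|Z_n\|<2q\sum_{k<n}\mathbb P_{\mathbf 0}[Z_k=\mathbf 0]$.

*Proof.* The state $\mathbf 0$ carries a loop and is accessible from every state. Every stationary law therefore charges it, so (1) implies (2).

Under (2), the chain started at $\mathbf 0$ converges in law. Since $\|Z_n\|\le 2n$, the left side of (3) is $o(n)$, while the right side grows linearly. Hence (3) holds.

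Assume (3). Run the chain from a state $z$ with $\|z\|\ge2n$ and from $\mathbf 0$, with the same arrivals. The first copy is not empty before time $n$. So the distance between the copies drops by two whenever the second is empty and the universal pair arrives. By Lemma 1,

$$\mathbb E_z\|Z_n\|-\|z\|\le \mathbb E_{\mathbf 0}\|Z_n\|-2q\sum_{k<n}\mathbb P_{\mathbf 0}[Z_k=\mathbf 0]<0. \tag{1}$$

Foster's criterion for the $n$-step chain gives $\mathbb E_z\tau<\infty$ for all $z$, which implies stability. ∎

## 4 Undecidability

### 4.1 Main result

A *two-counter machine* has two counters in $\mathbb N$ and finitely many locations, including an initial location $\ell_{\rm in}$ and a halting location $\ell_{\rm halt}$. Every location other than $\ell_{\rm halt}$ carries one instruction, with $i\in\{1,2\}$:

- $\mathrm{inc}(i,k)$: increase counter $i$ and go to $k$;
- $\mathrm{test}(i,k,k')$: if counter $i$ is positive, decrease it and go to $k$; otherwise go to $k'$.

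Whether such a machine halts from $(0,0)$ is a $\Sigma^0_1$-complete problem [15]. We may assume that the machine begins by clearing both counters. Halting then does not depend on their initial values.

**Theorem 1.** *There is an algorithm that turns a two-counter machine into a priority model with a universal pair, which is stable if and only if the machine halts. Hence stability of priority models is undecidable. For models with a universal pair, it is $\Sigma^0_1$-complete.*

Sections 4.2 and 4.3 introduce a family of models whose stability depends on one stationary probability. Section 4.4 builds an exactly critical member of this family, and Section 4.5 perturbs it according to the machine.

### 4.2 Framework

Fix a finite set $\Gamma$ of *labels*. There are seven *sites*: four *registers* $R_0,R_1,R_2,R_3$ and three *stores* $X_0,X_1,X_2$. Each store is a customer class. Each register $R_i$ is a group of customer classes $(R_i,b)$, $b\in\Gamma$. Customers of all these classes are called *tokens*. We add customer classes $W,J,U$ and server classes $\bar W,Y,\bar U$.

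A *rule* $(a;L)$ consists of a token class $a$, its *target*, and a list $L$ of distinct classes, each of which is a token class or $W$. The class $X_0$ may appear in $L$ only in last position. If $a$ belongs to a register, $L$ must begin with all the classes of that register.

A *network* is a finite family of rules with positive rational rates, in which every token class is a target. It defines a priority model as follows.

- Each rule $(a;L)$ has its own server class. That class is compatible with the classes of $L$, ranked in order, then with $a$ if $a\notin L$, and last with $U$.
- The other edges are $W\bar W$, $J\bar W$, $JY$, and those that make $(U,\bar U)$ universal.
- The class $J$ ranks $\bar W$ first, $U$ ranks $Y$ first, and $\bar U$ ranks $X_0$ first. The remaining rankings are arbitrary.
- The possible arrivals are listed in the table below. Their probabilities are their rates divided by the total rate $\Lambda$.

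Call a state *regular* if each register holds at most one token, and only tokens and items of classes $W,\bar W,Y$ are stored. In such a state put $x_i=z(X_i)$, $y=z(Y)$ and $w=z(W)-z(\bar W)$. Let $N$ be the number of tokens outside $X_0$. There are as many customers as servers, so

$$y=x_0+N+w. \tag{2}$$

**Lemma 2.** *Arrivals preserve regularity, and act on regular states as follows.*

| Pair | Rate | Effect |
|---|---|---|
| $a$ with the server of $(a;L)$ | rate of the rule | An item leaves the first non-empty class of $L$, and an item of class $a$ is added. Nothing changes if all classes of $L$ are empty. |
| $(W,Y)$ | $1$ | $w$ and $y$ increase by one. |
| $(X_0,\bar W)$ | $1$ | $w$ decreases by one and $x_0$ increases by one. |
| $(J,Y)$ | $1$ | If $w<0$, then $w$ and $y$ increase by one. Otherwise nothing changes. |
| $(U,\bar U)$ | $7/5$ | If $z\ne\mathbf 0$, one server (of class $Y$ if possible) and one customer (of class $X_0$ if possible) leave. |

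*Proof.* An arriving token finds no compatible server in a regular buffer. If some class of $L$ is non-empty, the server of the rule takes an item of the first such class, and the token is stored. Otherwise the server takes a stored item of class $a$, or the token that came with it, and the state is unchanged. The condition on $L$ keeps each register at one token at most.

Likewise, if $J$ finds no $\bar W$, it takes a stored $Y$ or the one that came with it. The other rows are immediate. ∎

Let $\xi$ record $w$ and the contents, with labels, of all sites except $X_0$. The *saturated chain* is the evolution of $\xi$ when $X_0$ is inexhaustible and $(U,\bar U)$ has no effect. Let $P$ be its transition matrix, and call $Q=\Lambda(P-I)$ its generator. A rule $\lambda$ of rate $r$ contributes $rG_\lambda$ to $Q$, where $G_\lambda f$ is the change in $f$ caused by $\lambda$. We define $\widehat Q$ in the same way for the chain $(Z_n)$ on regular states.

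Write $\xi\prec\xi'$ if $\xi'$ is obtained from $\xi$ by adding one token or by increasing $w$ by one. Set $F=\mathbf 1_{\{w<0\}}$.

**Lemma 3.** *Let $\xi\prec\xi'$, and apply the same arrival to both states in the saturated chain. The new states are equal, or are again related by $\prec$. They are equal if the arrival is $(J,Y)$ and $F(\xi)\ne F(\xi')$.*

*Proof.* A rule acts differently on the two states only if it takes the extra item of $\xi'$. In $\xi$ it then takes an item of a later class, or does nothing. The new difference is that later item in the first case, and the added item of class $a$ in the second. It disappears if its class is $X_0$.

The other pairs act alike on both states, except for $(J,Y)$ when $w=-1$ and $w'=0$. In that case the states merge. ∎

### 4.3 A stability criterion

Our networks will satisfy the following condition.

**(D)** The rule $(X_0;W)$ has rate $1$. There is an *exit rule*, with target $X_0$, whose list consists of all classes of $R_0,R_1,R_2,R_3,X_1,X_2$. Its rate exceeds the total rate of the rules that can increase $N$.

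Under (D), both $N$ and $|w|$ have jumps of size at most one, and their drifts are uniformly negative when they are positive. Hence $\Psi=N^2+w^2$ satisfies, for some $\kappa>0$,

$$Q\Psi\le 2\Lambda-\kappa(N+|w|),\qquad \widehat Q\Psi\le 2\Lambda-\kappa(N+|w|). \tag{3}$$

In the saturated chain, the state $o$ with $N=w=0$ carries a loop and is accessible from every state. That chain therefore converges from every state to a unique stationary law $\pi$.

**Proposition 2.** *Under (D), the model is stable if and only if $\pi(F)<2/5$.*

*Proof.* Put $\delta=2/5-\pi(F)$.

*Step I: a Poisson equation.* Let $g_n=\Lambda^{-1}\sum_{k<n}P^kF$. This is the expected number of pairs $(J,Y)$, among the first $n$ arrivals, that find $w<0$. By Lemma 3,

$$0\le g_n(\xi)-g_n(\xi')\le1\qquad\text{whenever }\xi\prec\xi'. \tag{4}$$

Along a subsequence, $g_n-g_n(o)$ therefore converges pointwise to a function $g$, which satisfies (4) and $|g|\le N+|w|$. Since $Qg_n=P^nF-F$, we have $Qg=\pi(F)-F$.

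*Step II: the drift of $h=y+g(\xi)$.* By (4), $h$ has bounded increments. Define its *nominal* increment by letting $\xi$ follow the saturated chain, and letting $(U,\bar U)$ always decrease $y$ by one. Summing the nominal increments against the rates gives

$$1+F-\tfrac75+Qg=-\delta.$$

The true increment differs from the nominal one in three situations.

- A rule would draw on $X_0$, but $x_0=0$. No token is added, so by (4) the difference lies in $[0,1]$.
- The pair $(U,\bar U)$ arrives, $z\ne\mathbf 0$ and $x_0y=0$. If $x_0=0$, the removal of another customer contributes an amount in $[0,1]$. If $y=0$, then $y$ does not decrease and $w$ increases by one, which together contribute an amount in $[0,1]$.
- The pair $(U,\bar U)$ arrives and $z=\mathbf 0$. The difference is $1$.

Consequently

$$-\delta\le\widehat Qh\le-\delta+2\Lambda\mathbf 1_{\{x_0y=0\}},\qquad \widehat Qh(\mathbf 0)>-\delta. \tag{5}$$

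*Step III: conclusion.* Suppose that $\delta\le0$ and $\mathbb E_{\mathbf 0}\tau<\infty$. Optional stopping and (5) give

$$0=\Lambda\,\mathbb E_{\mathbf 0}\big[h(Z_\tau)-h(Z_0)\big]=\mathbb E_{\mathbf 0}\sum_{k<\tau}\widehat Qh(Z_k)>0,$$

a contradiction. By Proposition 1, the model is not stable when $\delta\le 0$.

Suppose that $\delta>0$. The function $V=h+\delta\Psi/(4\Lambda)$ is bounded below, and by (3) and (5),

$$\widehat QV\le-\frac\delta2+2\Lambda\mathbf 1_{\{x_0y=0\}}-\frac{\delta\kappa}{4\Lambda}(N+|w|).$$

By (2), only finitely many regular states have $x_0y=0$ and $N+|w|$ below a given bound. So $\widehat QV\le-\delta/2$ outside a finite set. Foster's criterion gives $\mathbb E_{\mathbf 0}\tau<\infty$, and Proposition 1 gives stability. ∎

### 4.4 A product-form network

The *occupancy* of $\xi$ is $\zeta=(\eta,w)$, where $\eta$ gives the number of tokens at each site other than $X_0$. A function of $\zeta$ alone is called *blind*.

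Let $v,u_1,\dots,u_k$ be distinct sites with $X_0\notin\{u_1,\dots,u_{k-1}\}$. We define the *blind rule* $[v;u_1,\dots,u_k]$.

- If $v$ is a store, it is the rule with target $v$ that lists the classes of $u_1,\dots,u_k$ in order.
- If $v$ is a register, this list is preceded by the classes of $v$, and the rate is shared equally between the targets $(v,b)$, $b\in\Gamma$.

Thus, if $v$ is an occupied register, the blind rule *relabels* its token uniformly at random. Otherwise it brings a token to $v$ from the first non-empty site of the list, with a fresh uniform label if $v$ is a register. We use the same notation when $W$ is an entry of the list.

A *move* $(u\to v\mid E)$ is given by distinct sites $u,v$ and a set $E$ of sites other than $u,v,X_0$. It is *applicable* if $u$ is non-empty, all sites of $E$ are empty, and $v$ is not an occupied register. It then takes a token from $u$ to $v$. The store $X_0$ always counts as non-empty. On occupancies, the generator of $[v;u_1,\dots,u_k]$ is the sum of the generators of *its moves* $(u_l\to v\mid u_1,\dots,u_{l-1})$, $1\le l\le k$.

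**Definition 1.** A move $(u\to v\mid E)$ is *safe* in each of the following cases:

- (S1) $R_i\in E$ for every $i$ such that $X_i\in E\cup\{u,v\}$;
- (S2) it is $(X_i\to R_i\mid E)$, and $E$ contains only registers;
- (S3) it is $(R_i\to X_i\mid\emptyset)$.

A blind rule on sites, with $k\ge1$, is safe if all its moves are safe.

In particular, the exit rule $[X_0;R_0,R_1,R_2,R_3,X_1,X_2]$ is safe.

**Proposition 3.** *There are a rational $\rho\in(0,1)$ and positive rational rates for all the safe blind rules, independent of $\Gamma$, such that:*

1. *the measure $\rho^{N(\eta)}$ is invariant for the dynamics of $\eta$ generated by these rules;*
2. *the rules that end with $X_0$ have a total rate which, increased by $\rho$, is less than half the rate of the exit rule.*

The proof is in Appendix A. The *reference network* consists of the safe blind rules with these rates, together with

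- the four relabelling rules $[R_i;\ ]$, each at rate $1$;
- $[X_0;W]$ and $[X_0;R_0,W]$, each at rate $1$;
- $[R_0;W,X_0]$ at rate $\rho$.

It satisfies (D). Write $P_0$, $Q_0$ and $\pi_0$ for the transition matrix, generator and stationary law of its saturated chain.

A safe move with an endpoint at $X_i$ either has $R_i$ as its other endpoint or requires $R_i$ to be empty. The last two rules above always remove or relabel a token present in $R_0$. This gives the following property.

**Wall property.** *Suppose that $R_i$ is occupied, and that a transition of the reference network neither removes nor relabels its token. Then $x_i$ is unchanged if $i\in\{1,2\}$, and $N$ is unchanged if $i=0$.*

**Lemma 4.** $\pi_0(F)=2/5$.

*Proof.* Under $P_0$ the occupancy is a Markov chain. We claim that it leaves $\rho^{N(\eta)}\theta(w)$ invariant, where $\theta(w)=3^{-w}$ for $w\ge0$ and $\theta(w)=2^{w}$ for $w<0$. The safe rules preserve this measure by Proposition 3.

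Put $w^\downarrow=w-\mathbf 1_{\{w>0\}}$. Let $R_0$ be empty in $\eta$, and let $\eta'=\eta+\mathbf e_{R_0}$. Apply the generator of the last two rules to a bounded blind function $f$. Its value at $(\eta,w)$ plus $\rho$ times its value at $(\eta',w)$ is

$$\big[f(\eta,w^\downarrow)-f(\eta,w)\big]+\rho\big[f(\eta',w^\downarrow)-f(\eta,w)\big]+\rho\big[f(\eta,w)-f(\eta',w)\big],$$

which equals

$$\big[f(\eta,w^\downarrow)-f(\eta,w)\big]+\rho\big[f(\eta',w^\downarrow)-f(\eta',w)\big].$$

After summation against $\rho^{N}$, these two rules therefore act like the jump $w\to w^\downarrow$ at rate one.

What remains is a birth-and-death generator for $w$, with up rate $1+\mathbf 1_{\{w<0\}}$ and down rate $1+2\cdot\mathbf 1_{\{w>0\}}$. It is reversible for $\theta$, which proves the claim. The $\theta$-masses of $\{w<0\}$, $\{0\}$ and $\{w>0\}$ are $1$, $1$ and $1/2$. ∎

### 4.5 Simulating a machine

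Fix a machine. We define a finite set $\mathcal P$ of *phases*, each with a set $M(p)$ of two *marked* registers. Whenever an instruction acts on counter $i$, we write $j=3-i$.

- Each location $\ell$ is a phase, with $M(\ell)=\{R_1,R_2\}$.
- Each location $\ell\neq\ell_{\rm halt}$ has a further phase $\ell^1$, with $M(\ell^1)=\{R_0,R_j\}$.
- Each test location has two more phases, with $M(\ell^2)=\{R_3,R_j\}$ and $M(\ell^3)=\{R_0,R_j\}$.
- There is a last phase $\mathrm{end}$, with $M(\mathrm{end})=\{R_2,R_3\}$.

We also use a symbol $*\notin\mathcal P$, with $M(*)=\emptyset$. An *operation* consists of a change $p\to p'$ and a move. The operations are the following.

| Instruction at $\ell$ | $p\to p'$ | Move |
|---|---|---|
| (start) | $*\to\ell_{\rm in}$ | $(R_0\to R_1\mid R_3)$ |
| $\mathrm{inc}(i,k)$ | $\ell\to\ell^1$ | $(X_0\to R_0\mid R_3)$ |
| | $\ell^1\to k$ | $(R_0\to R_i\mid R_3)$ |
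| $\mathrm{test}(i,k,k')$ | $\ell\to\ell^1$ | $(R_i\to R_0\mid R_3)$ |
| | $\ell^1\to k$ | $(X_i\to R_i\mid R_3)$ |
| | $\ell^1\to\ell^2$ | $(R_0\to R_3\mid R_i,X_i)$ |
| | $\ell^2\to\ell^3$ | $(R_3\to R_0\mid R_i,X_i)$ |
| | $\ell^3\to k'$ | $(R_0\to R_i\mid R_3)$ |
| (halt) | $\ell_{\rm halt}\to\mathrm{end}$ | $(R_1\to R_3\mid R_0)$ |

For an operation with move $m=(u\to v\mid E)$, we have $M(p')=\{v,t\}$ for some register $t\notin E\cup\{u,v\}$. Moreover $t\in M(p)$ unless $p=*$, and $M(p)$ is disjoint from $E\cup\{v\}$.

Take $\Gamma=\{-1,1\}^{\mathcal P}$. Let $\chi_{p,R}(\xi)$ be the $p$-th coordinate of the label in register $R$, and $0$ if $R$ is empty. Put

$$\Phi_p=\prod_{R\in M(p)}\chi_{p,R},\qquad \Phi_*=1.$$

Let $\xi^{m,b}$ be the result of the move $m$ when the token placed in $v$ gets the label $b$. To an operation $e$ as above we attach the operator

$$B_ef(\xi)=\Phi_p(\xi)\,\chi_{p',t}(\xi)\,\mathbf 1_{\{m\text{ applicable}\}}\,\frac1{|\Gamma|}\sum_{b\in\Gamma}b_{p'}\,f(\xi^{m,b}). \tag{6}$$

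For $i=0,1$, let $\xi^{(i)}$ be obtained from $\xi$ by moving the token of $R_3$ to $X_i$. Define

$$B_{\rm end}f(\xi)=\Phi_{\rm end}(\xi)\,\mathbf 1_{\{R_0,R_1\text{ empty}\}}\,\big[f(\xi^{(1)})-f(\xi^{(0)})\big],\qquad B=B_{\rm end}+\sum_eB_e. \tag{7}$$

We first show that this perturbation can be realized by priority lists.

**Lemma 5.** *One can compute a rational $\varepsilon\in(0,1/4)$ and a network satisfying (D), with the same total rate $\Lambda$ as the reference network, whose generator is $Q=Q_0+\varepsilon B$.*

*Proof.* Take a move $m=(u\to v\mid E)$, with $E$ ordered. Take a non-empty set $D$ of registers disjoint from $E\cup\{v\}$, and functions $\psi_R:\Gamma\to\{-1,1\}$ for $R\in D$. Write $\psi_R(\xi)$ for the value of $\psi_R$ on the label in $R$, and $0$ if $R$ is empty.

For $\sigma\in\{-1,1\}^D$, let the list $L(\sigma)$ consist of

- the classes of $v$, if $v$ is a register;
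- then the classes of the sites of $E$;
- then, for each $R\in D$ in turn, the classes $(R,b)$ with $\psi_R(b)=-\sigma_R$.

Let $L^+(\sigma)$ be $L(\sigma)$ followed by the classes of $u$ not yet listed.

Fix a class $a$ of $v$. The rules $(a;L^+(\sigma))$ and $(a;L(\sigma))$ act differently only if $m$ is applicable and $\psi_R(\xi)\ne-\sigma_R$ for all $R\in D$. In that case the first performs $m$, giving a state $\xi'$, and the second does nothing. Since $\sum_{s=\pm1}s\,\mathbf 1_{\{x\ne-s\}}=x$ for $x\in\{-1,0,1\}$, we get

$$\sum_\sigma\Big(\prod_{R\in D}\sigma_R\Big)\big(G_{(a;L^+(\sigma))}-G_{(a;L(\sigma))}\big)f(\xi)=\prod_{R\in D}\psi_R(\xi)\ \mathbf 1_{\{m\text{ applicable}\}}\,\big[f(\xi')-f(\xi)\big]. \tag{8}$$

To obtain $B_e$, take $D=M(p)\cup\{t\}$, and choose the $\psi_R$ so that their product is $\Phi_p\chi_{p',t}$. Multiply (8) for $a=(v,b)$ by $b_{p'}/|\Gamma|$, and sum over $b$. The terms $f(\xi)$ cancel, leaving (6).

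The operator $B_{\rm end}$ is the difference of two instances of (8), with $D=\{R_2,R_3\}$ and the moves $(R_3\to X_1\mid R_1,R_0)$ and $(R_3\to X_0\mid R_0,R_1)$.

Thus $B$ is a signed combination of rules. Let $|B|$ be the same combination with every sign made positive. For fixed $\xi$ and uniform $\sigma$, the token of each occupied $R\in D$ belongs to a class of $L(\sigma)$ with probability $1/2$, independently over $R$. Hence $|B|$ also equals, as an operator, a non-negative combination of the blind rules

$$[v;E,D']\quad\text{and}\quad[v;E,D',u],\qquad D'\subset D,$$

with the same total rate. A repeated $u$ is omitted here.

All these blind rules are safe. Indeed, a store in $E$ is preceded by its register. A store $u=X_i$ occurs only with $v=R_i$, after a list of registers. When $v=X_i$, the list starts with $R_i$.

Now write

$$Q_0+\varepsilon B=(Q_0-\varepsilon|B|)+\varepsilon(|B|+B).$$

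Choose $\varepsilon$ so small that every safe blind rule keeps at least half its rate in the first term. Both terms then have non-negative rational rates, and we discard the rules of rate zero. The signs in (8) sum to zero over the lists $L(\sigma)$, and also over the lists $L^+(\sigma)$. So neither $\Lambda$ nor the total rate of the rules ending with $X_0$ has changed. Condition (D) follows from Proposition 3(2). ∎

From now on, $\pi$ is the stationary law of the saturated chain of this network. Call $(p,\zeta)$ a *node* if $p\in\mathcal P\cup\{*\}$ and the registers of $M(p)$ are occupied in $\zeta$. Set

$$\nu(p,\zeta)=\pi\big(\Phi_p\,\mathbf 1_{\{\text{occupancy}=\zeta\}}\big).$$

We join the nodes by two kinds of weighted arcs.

- **Idle arcs.** For $p\in\mathcal P$, let $a_p(\zeta,\zeta')$ be the total rate of the arrivals of the reference network that lead from $\zeta$ to $\zeta'$ without removing or relabelling a token of $M(p)$. The case $\zeta'=\zeta$ is included. If this rate is positive, it is the weight of an arc $(p,\zeta)\to(p,\zeta')$.
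- **Operation arcs.** An operation $p\to p'$ with move $m$ gives an arc $(p,\zeta)\to(p',m\zeta)$ of weight $\varepsilon$, whenever $m$ is applicable and $t$ is occupied. Here $m\zeta$ is the occupancy after the move.

**Lemma 6.** *We have $\nu\ge0$. For $p\in\mathcal P$, we have $\nu(p,\zeta)>0$ if and only if some path leads to $(p,\zeta)$ from a node $(*,\zeta')$ with $\nu(*,\zeta')>0$.*

*Proof.* Let $q\in\mathcal P$, and let $\varphi$ be a bounded blind function. We apply each part of $Q$ to $\Phi_q\varphi$.

In the reference network, the effect of an arrival on the occupancy does not depend on labels. If a blind rule fills or relabels a register of $M(q)$, the new label is uniform, so $\Phi_q$ has mean zero afterwards. If it empties such a register, $\Phi_q$ is zero afterwards. In all other cases $\Phi_q$ is unchanged. Therefore

$$Q_0(\Phi_q\varphi)(\xi)=\Phi_q(\xi)\Big[\sum_{\zeta'}a_q(\zeta,\zeta')\varphi(\zeta')-\Lambda\varphi(\zeta)\Big].$$

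Next let $e$ be an operation $p\to p'$. The coordinates of a uniform label are centred and orthogonal, so (6) gives $B_e(\Phi_q\varphi)=0$ unless $q=p'$. In that case,

$$B_e(\Phi_{p'}\varphi)(\xi)=\Phi_p(\xi)\,\mathbf 1_{\{m\text{ applicable},\ t\text{ occupied}\}}\,\varphi(m\zeta).$$

Finally $B_{\rm end}(\Phi_q\varphi)=0$. Indeed, only one register is occupied in the states $\xi^{(0)},\xi^{(1)}$ that contribute to (7), whereas $M(q)$ has two elements.

Take for $\varphi$ the indicator of an occupancy $\zeta'$. The equation $\pi Q=0$ becomes

$$\Lambda\,\nu(q,\zeta')=\sum_{\text{arcs }(p,\zeta)\to(q,\zeta')}\nu(p,\zeta)\times(\text{weight of the arc}). \tag{9}$$

A marked register is relabelled at rate at least one, and at most two operations leave any phase. So the arcs leaving a node with $p\in\mathcal P$ have total weight at most $\Lambda-1+2\varepsilon<\Lambda-1/2$. Since $\nu$ is absolutely summable, we can iterate (9), and the remainder tends to zero.

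It follows that $\nu(q,\zeta')$ is a sum over the paths that reach $(q,\zeta')$ from nodes $(*,\zeta)$. Each path contributes $\nu(*,\zeta)\ge0$ times a positive number. ∎

**Lemma 7.** *If the machine does not halt, then $\nu(\mathrm{end},\cdot)=0$. If it halts, then $\nu(\mathrm{end},\zeta)>0$ for some $\zeta$ in which $R_0$ and $R_1$ are empty.*

*Proof.* To each node with $p\notin\{*,\mathrm{end}\}$ we attach values $(c_1,c_2)$:

$$(c_i,c_j)=\begin{cases}(x_i,\ x_j)&\text{if }M(p)=\{R_1,R_2\},\\ (N-x_j-2,\ x_j)&\text{if }M(p)=\{R_0,R_j\},\\ (0,\ x_j)&\text{if }M(p)=\{R_3,R_j\}.\end{cases}$$

By the wall property, idle arcs preserve these values.

An operation belonging to an instruction on counter $i$ preserves $c_j$. To find its effect on $c_i$, note that in the middle case $c_i$ is the number of tokens in $X_i$, $R_i$ and $R_3$ together. The table of operations then gives the following.

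- For an increment, $\ell\to\ell^1$ increases $c_i$ by one, and $\ell^1\to k$ preserves it.
- For a test, $\ell\to\ell^1$ preserves $c_i$.
- The operation $\ell^1\to k$ of a test requires $c_i>0$, and decreases it by one.
- The operation $\ell^1\to\ell^2$ requires $c_i=0$, and $c_i$ stays zero along $\ell^2\to\ell^3\to k'$.

Along any path from a node $(*,\zeta)$, the successive locations and their values therefore form a run of the machine from $\ell_{\rm in}$. The phase $\mathrm{end}$ can only be reached if the machine halts. Lemma 6 gives the first assertion.

Suppose now that the machine halts. The occupancy with one token in $R_0$, one in $R_2$, no other token and $w=0$ has positive probability under $\pi$. Indeed, it is reached from $o$ by the safe rules $[R_2;R_0,X_0]$ and $[R_0;X_0]$. The start operation leads from there to a node at $\ell_{\rm in}$ with $R_0$ and $R_3$ empty.

From a node at a location with $R_0$ and $R_3$ empty, we can execute the next instruction and reach another such node:

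- for an increment, use its two operations, with the idle arc of $[X_i;R_i]$ between them;
- for a test with $x_i>0$, use $\ell\to\ell^1\to k$, and then the idle arc of $[X_0;R_0]$;
- for a test with $x_i=0$, use $\ell\to\ell^1\to\ell^2\to\ell^3\to k'$.

We eventually reach $\ell_{\rm halt}$. The last operation leads to $\mathrm{end}$ with $R_0$ and $R_1$ empty, and Lemma 6 applies. ∎

### 4.6 Proof of Theorem 1

Take the priority model of the network in Lemma 5. By Proposition 2, it suffices to show that $\pi(F)=2/5$ if the machine does not halt, and that $\pi(F)<2/5$ if it does.

The functions $\varphi_n=P_0^nF$ are blind, so $B_e\varphi_n=0$ for every operation $e$. From $\pi(Q_0+\varepsilon B)=0$ we obtain

$$\Lambda\,\pi(\varphi_n-\varphi_{n+1})=-\pi(Q_0\varphi_n)=\varepsilon\,\pi(B_{\rm end}\varphi_n).$$

By Lemma 4 and dominated convergence, $\pi(\varphi_n)\to2/5$. Summing over $n$ gives

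$$\frac25-\pi(F)=\frac\varepsilon\Lambda\sum_{n\ge0}\ \sum_{\zeta:\ R_0,R_1\text{ empty}}\nu(\mathrm{end},\zeta)\,\big[\varphi_n(\zeta^{(0)})-\varphi_n(\zeta^{(1)})\big]. \tag{10}$$

If the machine does not halt, the right side is zero by Lemma 7.

Suppose that it halts. The occupancy $\zeta^{(1)}$ is $\zeta^{(0)}$ with one more token. Run the reference network from both, with the same arrivals. By Lemma 3, the value of $F$ in the lower copy is always at least its value in the upper copy. With Lemma 6, this shows that every term of (10) is non-negative.

For any $\zeta$ in (10), the following sequence of arrivals has positive probability.

1. Apply the exit rule until the lower copy has $N=0$. The upper copy then has $N=1$.
2. Apply $[R_0;R_1,R_2,R_3,X_1,X_2]$, which brings the extra token to $R_0$.
3. Use $(W,Y)$ and $(X_0,\bar W)$ to bring the common value of $w$ to $1$.
4. Apply $[X_0;R_0,W]$, and then $(X_0,\bar W)$.

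It ends with $w=-1$ in the lower copy and $w=0$ in the upper copy. So the bracket in (10) is positive for some $n$. By Lemma 7, the right side of (10) is positive, as required.

All steps of the construction are effective, so stability is $\Sigma^0_1$-hard. For each $n$, condition (3) of Proposition 1 is a finite rational computation. Stability of models with a universal pair is therefore in $\Sigma^0_1$. ∎

**Remark.** NCOND is decidable and necessary for stability [4]. The problem therefore remains undecidable among models that satisfy NCOND, although all of them are stable under Match the Longest.

## 5 Consequences

### 5.1 Back to general matching

In the general matching model, items $V_0,V_1,\dots$ enter one at a time. Section 4.1 of [18] observes this model at even times. If the two items of a couple are allowed to be dependent, hypothesis (H1) cannot be checked.

**Corollary 1.** *Consider general matching models on connected non-bipartite simple graphs, under strict priority policies, where the couples $(V_{2n},V_{2n+1})$ are i.i.d. with a given rational law. It is undecidable whether the return time to the empty buffer is integrable.*

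*Proof.* Take the model of Theorem 1, and let the server of each pair enter just before its customer. On regular states, the table of Lemma 2 is unchanged. Indeed, a rule server or an item $\bar U$ that finds no match is taken at once by its customer, and $J$ still takes $\bar W$ if it can and $Y$ otherwise.

Now add an edge between the servers of two distinct rules. With $U$, it forms a triangle. It is never used, since no rule server is in the buffer when a server enters. The result follows from Theorem 1 and Proposition 1. ∎

### 5.2 Perfect simulation

A stable model with a universal pair has a finite stationary mean buffer size $\bar z$. To see this, note that (1) and the boundedness of the jumps give $\|Z\|^2$ an $n$-step drift of at most $C-c\|z\|$, for some constants $C,c>0$.

**Corollary 2.** *No computable function $f$ of the model satisfies $\bar z\le f$ for all stable priority models with a universal pair.*

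*Proof.* Suppose that such an $f$ exists. In a stable model, compare the chain started empty with a stationary copy. Lemma 1 gives $\mathbb E_{\mathbf 0}\|Z_n\|\le2\bar z\le2f$ for all $n$.

In an unstable model, the states reachable from $\mathbf 0$ form an irreducible class that is not positive recurrent. Hence $\mathbb E_{\mathbf 0}\|Z_n\|\to\infty$.

We could then decide stability by searching for an $n$ such that either $\mathbb E_{\mathbf 0}\|Z_n\|>2f$ or condition (3) of Proposition 1 holds. This contradicts Theorem 1. ∎

If a system started empty at time $-T$ agrees with the stationary system at time $0$, the stationary buffer holds at most $2T$ items. So the mean backwards coupling time of stable priority models has no computable bound. The same holds for the mean running time of any exact sampler that lists the items in the buffer.

## Appendix A. Proof of Proposition 3

The *size* of a move $m=(u\to v\mid E)$ is $|m|=|E|$. Let $G_m$ be its generator on the configurations $\eta$. Let $A$ be the number of safe blind rules, and put $K=2A^2$ and $\rho=K^{-7}$. Set $\omega(m)=\rho$ if $u=X_0$, and $\omega(m)=1$ otherwise.

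**Step I: every safe move is the last move of a safe blind rule.** List the registers of $E$ before its stores, starting with $R_i$ if $v=X_i$ and $E\ne\emptyset$, and finish with $u$. Each earlier move of this rule satisfies (S1) or (S3). In particular, there are at most $A$ safe moves.

**Step II: cycles.** To each safe move $m$ we attach a cycle $\gamma(m)$ of safe moves of size at most $|m|$, which contains $m$.

If $m=(X_i\to R_i\mid E)$ with $E\ne\emptyset$, choose a register $R\in E$ and put $E'=E\setminus\{R\}$. The cycle is

$$(X_i\to R_i\mid E),\qquad(R_i\to R\mid E'),\qquad(R\to X_i\mid E'\cup\{R_i\}).$$

Let $H$ be the set of configurations in which $R_i$ and the sites of $E$ are empty.

For every other safe move $m=(u\to v\mid E)$, the reverse move $(v\to u\mid E)$ is safe, and the cycle consists of these two moves. Let $H$ be the set of configurations in which the sites of $E$, and the registers among $u$ and $v$, are empty.

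In both cases the cycle runs through sites $s_1,\dots,s_n,s_{n+1}=s_1$. With the convention $\mathbf e_{X_0}=0$, its $l$-th move $m_l$ is applicable exactly at the configurations $\eta+\mathbf e_{s_l}$ with $\eta\in H$. It sends them to $\eta+\mathbf e_{s_{l+1}}$. Moreover

$$\omega(m_l)\,\rho^{N(\eta+\mathbf e_{s_l})}=\rho^{N(\eta)+1},$$

which does not depend on $l$. The same flux thus passes along each move of the cycle, so $\sum_l\omega(m_l)G_{m_l}$ preserves $\rho^N$.

Consequently $\sum_mc(m)G_m$ preserves $\rho^N$, where

$$c(m)=\omega(m)\sum_{m':\ m\in\gamma(m')}K^{-|m'|}.$$

Since $m\in\gamma(m)$, and $m\in\gamma(m')$ implies $|m'|\ge|m|$, we have

$$\omega(m)K^{-|m|}\le c(m)\le A\,\omega(m)K^{-|m|}.$$

**Step III: from moves to rules.** We assign rates to the safe blind rules by decreasing size of their last move. Given $m$, let $s(m)$ be the total rate of the rules that contain $m$ in a position other than the last. These rules end with larger moves, so their rates are already defined. Share $c(m)-s(m)$ equally among the safe rules whose last move is $m$. Each move $m$ then has total rate $c(m)$, which proves assertion (1).

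By induction, each rate is positive and at most the value of $c$ at the last move of the rule. Indeed, $s(m)=0$ if $m$ starts from $X_0$. Otherwise

$$s(m)\le A\cdot AK^{-|m|-1}=\tfrac12K^{-|m|}\le\tfrac12c(m).$$

The last move of the exit rule has size $5$, so the rate of that rule is at least $K^{-5}/(2A)$. The rules that end with $X_0$ have total rate at most $A^2\rho$. Since $A>2$,

$$(A^2+1)\rho\le K^{-6}<\frac{K^{-5}}{4A},$$

which proves assertion (2). ∎
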